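# Overlap gaps for modularity at the Kesten–Stigum scale, and trapping from a random start

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhamidi et al. proved that modularity has the overlap gap property (OGP) on the stochastic block model. Their theorem needs a fixed number $k\ge3$ of blocks, a fixed ratio of edge probabilities, sufficiently large degree, and partitions with at most $k$ parts. We prove the OGP under an explicit condition that lets all parameters vary. For $k\ge4$ we allow any number of parts, and the condition is then optimal up to an absolute constant when $k^2\log k\le n$. For large $k$ we find about $k/4$ simultaneous gaps. We also show that, in denser graphs, Glauber dynamics from a uniformly random start is trapped for exponential time with a probability that is positive for every $k\ge3$ and tends to one as $k\to\infty$.

## 1. Introduction

### Setting

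The planted partition $\mathcal P$ divides $n=kN$ vertices into blocks $P_1,\dots,P_k$ of size $N$. Edges appear independently, with probability $p$ inside blocks and $q<p$ between blocks. Put
$$d=N\big(p+(k-1)q\big),\qquad \lambda=\frac{p-q}{p+(k-1)q}.$$
The expected degree is $d-p$, the Kesten–Stigum threshold is $d\lambda^2=1$, and
$$nq=(1-\lambda)d,\qquad Np=\lambda d+(1-\lambda)d/k. \tag{1}$$

Let $A$ be the adjacency matrix, $d_v$ the degrees and $m$ the number of edges. The modularity of a partition $\mathcal A$ is
$$Q(\mathcal A)=\frac1{2m}\sum_{u\sim_{\mathcal A}v}\Big(A_{uv}-\frac{d_ud_v}{2m}\Big),$$
summed over ordered pairs in the same part. Write $Q^*=\max_{\mathcal A}Q(\mathcal A)$.

The metric $\operatorname{dist}(\mathcal A,\mathcal B)$ is the least fraction of vertices that must be moved to turn $\mathcal A$ into $\mathcal B$. A *coarsening* is a partition whose parts are unions of blocks. A *decoy* is a coarsening that merges exactly two blocks.

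### Previous results

Bickel and Chen [2] proved that modularity maximisation is consistent for fixed $k$. Koshelev [7] and McDiarmid and Skerman [9] estimated the value $Q^*$. The best result I know on the landscape is that of Bhamidi, Gamarnik, van der Hofstad, Litvak, Prałat, Skerman and Tousinejad [1].

> Fix $k\ge3$, $\lambda\in(0,1)$ and $\nu\in(\frac1{2(k-1)},\frac1k)$. There is $\mu>0$ such that, for large enough $d$ and $n$, with probability close to one, no partition with at most $k$ parts and modularity at least $\lambda(1-\frac1k-\frac2{k^2})-\mu$ has distance from $\mathcal P$ in $(\frac1{2(k-1)},\nu)$. Some such partitions have distance at least $\nu$.

They also give an exponential hitting-time bound for a single-vertex Markov chain started from the Gibbs measure conditioned to be far from $\mathcal P$. That chain starts inside a trap.

For a random start, Cohen-Addad et al. [3] showed that a balanced local search succeeds when $k=2$ and $(p-q)/\sqrt p\ge n^{-1/6+\epsilon}$. Neither paper decides whether a local chain from a random start falls into a trap when $k\ge3$.

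### New results

Define
$$\Gamma=\min\Big\{d\lambda^2,\ \frac{d\lambda}{\log k},\ \frac{nd\lambda^2}{k^2\log k}\Big\}.$$
Let $S(\mathcal A)$ count the ordered vertex pairs in the same block but different parts. Let $M(\mathcal A)$ count those in different blocks but the same part. Put
$$\Delta(\mathcal A)=\frac{(k-1)S(\mathcal A)+M(\mathcal A)}{n^2}.$$

**Theorem 1 (relative concentration).** There are absolute constants $C_0,c>0$ such that the following holds. If $k\ge2$, $0<\varepsilon\le\frac12$ and $\Gamma\ge C_0/\varepsilon^2$, then with probability at least $1-\exp(-c\varepsilon^2nd\lambda^2/k^2)\ge1-1/n$, every partition $\mathcal A$, with any number of parts, satisfies
$$\big|Q(\mathcal P)-Q(\mathcal A)-\lambda\Delta(\mathcal A)\big|\le\varepsilon\lambda\big(\Delta(\mathcal A)+k^{-2}\big).$$

The relative form of the error matters. The gap has depth of order $\lambda/k$, so a uniform additive error of order $d^{-1/2}$ would detect it only when $d\lambda^2\gtrsim k^2$.

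Let $\mathcal N(\ell)=\{\mathcal A:Q(\mathcal A)\ge Q^*-\ell\lambda/k^2\}$.

**Theorem 2 (overlap gaps).** Let $k\ge3$, $0<\rho\le\frac1{10}$ and $\Gamma\ge16C_0/\rho^2$. With probability at least $1-1/n$, the set $\mathcal N(2+\rho)$ contains $\mathcal P$ and all decoys, and the following hold.

**(a)** No member of $\mathcal N(2+\rho)$ with at most $k$ parts has distance from $\mathcal P$ in
$$\Big(\frac{1+4\rho}{k(k-1)},\ \frac1k-\frac{4\rho}{k(k-1)}\Big).$$

**(b)** If $k\ge4$, no member of $\mathcal N(2+\rho)$, with any number of parts, has distance from $\mathcal P$ in
$$\Big(\frac{2+2\rho}{k(k-1)},\ \frac1k-\frac{4\rho}{k(k-1)}\Big).$$
If $k=3$, every distance $j/n$ with $0\le j\le N$ is attained in $\mathcal N(2+\rho)$.

**(c)** Let $\ell=(1-\rho)(k-1)/2$. Every member of $\mathcal N(\ell)$ is within distance $(\frac12-\frac{\sqrt\rho}3)/k$ of a coarsening. Moreover, $\mathcal N(\ell)$ contains every coarsening that merges at most $(1-2\rho)(k-1)/4$ disjoint pairs of blocks.

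Distances between coarsenings are multiples of $1/k$. Thus (c) gives $\lfloor(1-2\rho)(k-1)/4\rfloor$ gaps at a single level, and at least $k^{(1/4-\rho/2-o(1))k}$ separated clusters.

Part (a) contains the theorem of [1]. Indeed, Theorem 1 applied to the one-part partition gives $Q^*=\lambda(1-1/k)+O(\varepsilon\lambda)$. The assumption $k\mid n$ is harmless there, since for fixed $k$ deleting fewer than $k$ vertices changes all scores and distances by $o(1)$.

**Theorem 3 (converse).** There is an absolute $c>0$ such that the following holds. Suppose $p\le\frac12$, $d\ge1$, $N\ge4$ and $\min\{d\lambda^2,d\lambda/\log k\}\le c$. Then with probability tending to one as $n\to\infty$, at least one of these holds:

- $Q^*-Q(\mathcal P)\ge\lambda$;
- every distance $j/n$ from $\mathcal P$, $0\le j\le N$, is attained by a partition of modularity at least $Q(\mathcal P)$.

In the first case $\mathcal P\notin\mathcal N(2+\rho)$, and in the second the gap in (b) is filled. When $k^2\log k\le n$, the third term of $\Gamma$ is redundant. In that range, under the mild assumptions of Theorem 3, the hypothesis of Theorem 2 is therefore optimal up to a constant for $k\ge4$.

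The last result concerns Glauber dynamics on labellings $\sigma\in[k]^n$. Each vertex, at rate one, resamples its label from its conditional law under the Gibbs measure proportional to $\exp(\beta nQ(\sigma))$. This is the measure considered in [1].

**Theorem 4 (trapping from a random start).** For every $k\ge3$ there are $\alpha_k>0$ and $\theta_k<\infty$, with $\alpha_k\to1$ as $k\to\infty$, such that the following holds. Fix $k$ and $\theta\ge\theta_k$. Suppose $d\lambda^2/\sqrt n\to\infty$, let $\beta=\theta/(2\lambda)$, and let $\sigma_0$ be uniformly random. Then, for some $c=c(k,\theta)>0$,
$$\liminf_{n\to\infty}\ \mathbb P\Big(\operatorname{dist}(\sigma_t,\mathcal P)>\tfrac1{2(k-1)}\ \text{ for all }t\le e^{cn}\Big)\ge\alpha_k .$$

The signal condition is equivalent to $(p-q)/\sqrt p\gg n^{-1/4}$, so it includes the range of [3].

I do not prove Theorem 4 for bounded degree or at zero temperature. Nor do I prove a converse for the third term of $\Gamma$, which reflects the resolution limit of modularity [5].

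## 2. Proof of Theorem 1

In Sections 2–4 all implicit constants are absolute. Let $x_{ij}=|A_i\cap P_j|/N$, where the $A_i$ are the parts of $\mathcal A$. This is the *signature* used in [1]. Counting pairs and using Cauchy–Schwarz gives
$$\Delta=1-\frac1k-\frac1{k^2}\sum_i\Big(k\sum_jx_{ij}^2-\Big(\sum_jx_{ij}\Big)^2\Big)\le1 .$$

Consider the scales $\eta=2^r/k^2\le2$, for integers $r\ge0$. It suffices to prove an error bound $O(\varepsilon\lambda\eta)$ for every scale and every $\mathcal A$ with $\Delta(\mathcal A)\le\eta$, and then rescale $\varepsilon$.

### Rounding to a coarsening

Suppose $\Delta(\mathcal A)\le\eta$. For each block, choose a part containing as many of its vertices as possible, and call this part its *home*. Let $T$ be the set of vertices outside the home of their block. Let $\mathcal C$ be the coarsening that merges blocks with the same home. Then $\mathcal A$ and $\mathcal C$ agree outside $T$.

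Since $\sum_ix_{ij}^2\le\max_ix_{ij}$, we have $S(\mathcal A)\ge N|T|$. Hence
$$|T|\le2\eta n,\qquad M(\mathcal C)\le M(\mathcal A)+2|T|n\le5\eta n^2. \tag{2}$$
A part of $\mathcal C$ made of $s$ blocks has $s(s-1)N^2\le5\eta n^2$. Also $N\le\sqrt\eta\,n$. With (2), this shows that all parts of $\mathcal C$ and of $\mathcal A$ have size at most $7\sqrt\eta\,n$.

The coarsening $\mathcal C$ is determined by its merged pairs of blocks, of which there are at most $3\eta k^2$. So there are at most $\exp(6\eta k^2\log k)$ possibilities for it.

### Concentration estimates

Let $W=A-\mathbb EA$. For coefficients $|c_{uv}|\le2$, Bernstein's inequality gives
$$\mathbb P\Big(\Big|\sum c_{uv}W_{uv}\Big|\ge t\Big)\le2e^{-c\min\{t^2/V,\,t\}},\qquad V=\sum c_{uv}^2\,\mathbb EA_{uv}. \tag{3}$$
Put
$$\Lambda=\varepsilon^2nd\lambda^2/k^2,\qquad E_\eta=\varepsilon^2\eta n\min\{d\lambda^2/\sqrt\eta,\ d\lambda\}.$$
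Both $\eta^{-1/2}$ and $\log k$ are at least $c\log(4/\eta)$. The hypothesis on $\Gamma$ therefore gives
$$\Lambda\ge C_0\log k,\qquad E_\eta\ge\tfrac12\eta k^2\Lambda,\qquad E_\eta\ge cC_0\,\eta n\log(4/\eta). \tag{4}$$
For large $C_0$, we can thus afford a union bound over
$$\exp\big(6\eta k^2\log k+C\eta n\log(4/\eta)\big) \tag{5}$$
events of probability $2e^{-cE_\eta}$ each. Summed over all scales, the failure probability is at most $e^{-c'\Lambda}$. Moreover $\Lambda\ge C_0\max\{\log k,n/k^2\}\ge\frac13C_0\log n$, which gives the bound $1/n$.

Write $\xi_v=d_v-d$, $\xi(U)=\sum_{v\in U}\xi_v$, and $W(\mathcal B)=\sum_{u\sim_{\mathcal B}v}W_{uv}$. We claim that, outside an event of probability $e^{-c\Lambda}$, the following hold for all scales and all $\mathcal A$ as above:
$$\Big|\sum_{u\in P_i,\,v\in P_j}W_{uv}\Big|\le\frac{\varepsilon\lambda dn}{k^2}\quad(i\ne j),\qquad|\xi(P_j)|\le\varepsilon\lambda dN, \tag{6}$$
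$$\sum_{v\in T}|\xi_v|=O(\varepsilon\lambda dn\sqrt\eta), \tag{7}$$
$$|W(\mathcal A)-W(\mathcal C)|\le2\varepsilon\lambda dn\eta. \tag{8}$$

The mean $\mathbb E\xi_v=-p$ is harmless, because $p\le1\le\varepsilon\lambda d/2$. Each bound in (6) follows from (3) with exponent at least $c\Lambda$.

For (7), apply (3) to $\sum_{v\in T}\pm(d_v-\mathbb Ed_v)$, with $V\le2\eta nd$ and $t=\varepsilon\lambda dn\sqrt\eta$. The exponent is at least $cE_\eta$, and the number of choices of $T$ and the signs is bounded by (5).

For (8), a union bound over all partitions would cost too much. We group the parts and average over random signs, in the spirit of the random merging argument of Dinh and Thai [4]. We have $W(\mathcal A)-W(\mathcal C)=W_T(\mathcal A)-W_T(\mathcal C)$, where
$$W_T(\mathcal B)=\sum_{u\in T}\ \sum_{v\sim_{\mathcal B}u}(2-\mathbf 1_T(v))W_{uv}.$$

Let $\mathcal B\in\{\mathcal A,\mathcal C\}$. Greedily pack the parts of $\mathcal B$ that meet $T$ into at most $2/\sqrt\eta$ bins, each with at most $14\sqrt\eta\,n$ vertices. Give these parts independent uniform signs. Let $b(v)$ and $y_v$ be the bin and sign of the part of $v$, with $y_v=0$ if that part misses $T$. Then $W_T(\mathcal B)$ is the average over the signs of
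$$\sum_{u\in T}\ \sum_{v:\,b(v)=b(u)}(2-\mathbf 1_T(v))\,y_uy_vW_{uv}. \tag{9}$$

Such a linear form is specified by:

- the coarsening $\mathcal C$ and the set $T$;
- a set of at most $|T|$ parts of $\mathcal C$;
- a bin and a sign for each of these parts and for each vertex of $T$.

So the number of forms that can arise is bounded by (5). By (1), each has
$$V\le4|T|\big(14\sqrt\eta\,nq+Np\big)\le C\eta nd(\sqrt\eta+\lambda).$$
By (3), the form (9) exceeds $\varepsilon\lambda dn\eta$ in absolute value with probability at most $2e^{-cE_\eta}$. This proves (8).

### The edge term

Write $M=M(\mathcal A)$ and $S=S(\mathcal A)$. By (2), $\mathcal C$ merges at most $5\eta k^2$ ordered pairs of blocks. Hence (6) and (8) give
$$\sum_{u\sim_{\mathcal A}v}A_{uv}-\sum_{u\sim_{\mathcal P}v}A_{uv}=qM-pS+O(\varepsilon\lambda dn\eta). \tag{10}$$

### The degree term

Let $D(\mathcal B)=\sum_{u\sim_{\mathcal B}v}(d_ud_v-d^2)$. By (6) and (2),
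$$|D(\mathcal C)-D(\mathcal P)|\le3\varepsilon\lambda d^2M(\mathcal C)=O(\varepsilon\lambda d^2n^2\eta).$$
Let $C_i$ be the union, possibly empty, of the blocks with home $A_i$. Put $a_i^\pm=|A_i|\pm|C_i|$ and $z_i^\pm=\xi(A_i)\pm\xi(C_i)$. Factoring differences of squares gives
$$D(\mathcal A)-D(\mathcal C)=\sum_i\big(d\,a_i^-z_i^++z_i^-(d\,a_i^++z_i^+)\big).$$
Here $\sum_i|a_i^-|\le4\eta n$ and $\max_ia_i^+\le14\sqrt\eta\,n$. By (6) and (7), both $\sum_i|z_i^-|$ and $\max_i|z_i^+|$ are $O(\varepsilon\lambda dn\sqrt\eta)$. Therefore
$$\sum_{u\sim_{\mathcal A}v}d_ud_v-\sum_{u\sim_{\mathcal P}v}d_ud_v=d^2(M-S)+O(\varepsilon\lambda d^2n^2\eta). \tag{11}$$

The main terms of (10) and (11) are $O(dn\eta)$ and $O(d^2n^2\eta)$. Also $|2m-dn|\le\varepsilon\lambda dn$ by (6). Using (1),
$$Q(\mathcal A)-Q(\mathcal P)=\frac{qM-pS}{dn}-\frac{M-S}{n^2}+O(\varepsilon\lambda\eta)=-\lambda\Delta(\mathcal A)+O(\varepsilon\lambda\eta).\qquad\blacksquare$$

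## 3. Proof of Theorem 2

Write $\phi=k^2\Delta=(k-1)s+\mu$, where
$$s=\sum_js_j,\qquad s_j=1-\sum_ix_{ij}^2,\qquad\mu=\sum_i\sum_{j\ne l}x_{ij}x_{il}.$$
Since each column of $(x_{ij})$ sums to one,
$$s_j\ge1-\max_ix_{ij},\qquad s_j\ge2x_{ij}(1-x_{ij})\ \text{ for every }i. \tag{12}$$
Put $f(t)=2t+2(k-1)t(1-t)$.

**Lemma 5.** Let $k\ge3$ and $t=k\operatorname{dist}(\mathcal A,\mathcal P)<1$. Then $\phi\ge\min\{f(t),(k-1)t\}$. If $\mathcal A$ has at most $k$ parts, then $\phi\ge f(t)$.

The second assertion is the optimisation bound of [1]. We include a short proof.

*Proof.* Since $t<1$, an optimal matching of blocks to parts matches every block. Number the parts so that $P_j$ is matched to $A_j$. Write $x_{jj}=1-t_j$, so $\sum_jt_j=t$.

Suppose there are only $k$ parts, and put $z=t^2-\sum_jt_j^2\ge0$. Then
$$\mu\ge2\sum_j\sum_{i\ne j}x_{ij}x_{ii}\ge2\sum_jt_j(1-t+t_j)=2t-2z.$$
By (12), $s\ge2t(1-t)+2z$. Hence $\phi\ge f(t)$.

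Now allow any number of parts. If each $x_{jj}$ is a largest entry of its column, then (12) gives $\phi\ge(k-1)t$.

Otherwise, say the largest entry of column 1 is $y=x_{i1}>1-t_1$. Then $y\le t_1$, so $t_1>\frac12$ and $t':=t-t_1<\frac12$. The part $A_i$ is matched, since otherwise matching it to $P_1$ would be better. So $x_{ii}\ge1-t'$. Also $\sum_hx_{h1}^2\le(1-t_1)^2+yt_1$. Therefore
$$\phi\ge(k-1)\big[2t_1-t_1^2-yt_1+2t'(1-t')\big]+2y(1-t').$$
The right side is affine in $y\in[1-t_1,t_1]$. At $y=1-t_1$ it is at least $(k-1)t$. At $y=t_1$ it equals $f(t)+t'((4k-6)t_1-2)\ge f(t)$. ∎

Apply Theorem 1 with $\varepsilon=\rho/4$. It gives $0\le Q^*-Q(\mathcal P)\le\varepsilon\lambda/k^2$, and hence
$$(1+\varepsilon)\phi+2\varepsilon\le\ell\ \Longrightarrow\ \mathcal A\in\mathcal N(\ell)\ \Longrightarrow\ \phi\le\frac{\ell+\varepsilon}{1-\varepsilon}. \tag{13}$$
So $\mathcal N(2+\rho)$ contains every partition with $\phi\le2$, including $\mathcal P$ and the decoys. All its members have $\phi\le2+2\rho$.

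**(a) and (b).** We have
$$f(t)-2=2(k-1)(1-t)\Big(t-\frac1{k-1}\Big).$$
For $t\in(\frac1{k-1},1)$, one of the last two factors is at least $\frac14$. So $f(t)\le2+2\rho$ forces $t\le\frac{1+4\rho}{k-1}$ or $t\ge1-\frac{4\rho}{k-1}$. Lemma 5 now gives both gaps.

For $k=3$, split two of the blocks into at most two pieces each. Then $\mu=0$ and $s\le1$, so $\phi\le2$. This realises every distance $j/n$ with $j\le2\lfloor N/2\rfloor$. A decoy realises $j=N$.

**(c).** By (13), members of $\mathcal N(\ell)$ have $s\le\phi/(k-1)\le\frac12-\frac\rho4$. Let $T$ and $\mathcal C$ be as in Section 2, and put $e=|T|/N$. By (12), $s\ge e$ and $s\ge2e(1-e)$. Hence $e\le\frac12-\sqrt{\rho/8}$. Since $\operatorname{dist}(\mathcal A,\mathcal C)\le e/k$, the first claim follows.

Merging $r$ disjoint pairs of blocks gives $\phi=2r$. The second claim then follows from the first implication in (13). ∎

## 4. Proof of Theorem 3

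Let $c_1$ be a small absolute constant.

**Case 1: $d\lambda^2\le c_1$.** We build a bipartition of modularity of order $d^{-1/2}$, the order known for Erdős–Rényi graphs [10].

In each block, set $y_u=1$ on $\lfloor N/4\rfloor$ vertices and $y_u=-1$ on $\lfloor N/4\rfloor$ others. Let $U$ be the set of these vertices. For $v\notin U$, let $Z_v=\sum_{u\in U}A_{uv}y_u$ and $y_v=\operatorname{sign}Z_v$, breaking ties by a fair coin.

The $Z_v$ are independent and symmetric, with variance of order $d$ and fourth moment $O(d^2)$. Hölder's inequality gives $\mathbb E|Z_v|\ge c'\sqrt d$. So with high probability the pairs between $U$ and its complement contribute $2\sum_v|Z_v|\ge c'n\sqrt d/2$ to $y^{\mathsf T}Ay$.

The remaining edges are independent of $y$. Their contribution has conditional variance $O(nd)$. Its conditional mean is at least $-pn$, because $\mathbb EA+pI$ is positive semidefinite. By (1), $p\le\lambda d+d/n\le(\sqrt{c_1}+n^{-1/2})\sqrt d$. For small $c_1$, we get $y^{\mathsf T}Ay\ge c'n\sqrt d/4$ with high probability.

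Given the degrees outside $U$, the signs outside $U$ are independent and uniform. Also $\sum_{u\in U}d_uy_u$ has mean zero and variance $O(nd)$. Hence $\mathbb E(\sum_vd_vy_v)^2=O(nd^2)$. With high probability, then,
$$Q^*\ge\frac1{4m}\Big(y^{\mathsf T}Ay-\frac{(\sum_vd_vy_v)^2}{2m}\Big)\ge\frac{c'}{10\sqrt d}.$$

On the other hand, the fraction of edges inside blocks is at most $Np/d+O_{\mathbb P}((nd)^{-1/2})$. The degree term of $Q(\mathcal P)$ is at least $1/k$. So $Q(\mathcal P)\le\lambda+o_{\mathbb P}(d^{-1/2})$. Since $\lambda\le\sqrt{c_1/d}$, the first alternative holds for small $c_1$.

**Case 2: $d\lambda^2>c_1$ and $d\lambda\le c\log k$.** Here $\log k\ge c_1/c$ and $d\le c^2(\log k)^2/c_1$. For small enough $c$, we get $k\ge16$ and, by (1), $Np\le\frac14\log k$.

A vertex then has no neighbour in its own block with probability at least $e^{-2Np}\ge k^{-1/2}$. The number of such vertices has mean at least $n/\sqrt k\ge\sqrt n$, and variance at most a constant times its mean. So with high probability there are at least $n/(2\sqrt k)\ge2N$ of them.

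Choose $N$ of them without exhausting any block. Turning $j$ of these into singleton parts loses no internal edge and does not increase the degree term. The resulting partition has distance $j/n$ from $\mathcal P$. ∎

## 5. Proof of Theorem 4

In this section $k$ and $\theta>k$ are fixed, constants may depend on them, and $o(1)$ refers to $n\to\infty$. Put $\varepsilon=(d\lambda^2)^{-1/2}=o(n^{-1/4})$.

We track the average local field on each block. It follows an ODE with Gaussian initial data, and this ODE can send two blocks to the same label.

### 5.1 The block fields

Define
$$B_{vw}=\frac n{2m\lambda}\Big(A_{vw}-\frac{d_vd_w}{2m}\Big),\qquad\Pi_{vw}=\frac{\mathbf 1\{v\sim_{\mathcal P}w\}}N-\frac1n,\qquad R=B-\Pi.$$
All three matrices are symmetric and annihilate the all-ones vector.

We use the following bound of Lei and Rinaldo [8]. If a graph has independent edges with probabilities at most $D/n$, where $D\ge\log n$, then $\|A-\mathbb EA\|\le C\sqrt D$ with probability at least $1-1/n$. We take $D=kd$.

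Applied to the all-ones vector, this also bounds the Euclidean norm of $(d_v-d)_v$ by $O(\sqrt{nd})$. By Chernoff's bound, the number of neighbours of each vertex in each block is within $O(\sqrt{d\log n})$ of its mean. Finally, $\mathbb EA+pI=\lambda d\,\Pi+\frac dn\mathbf 1\mathbf 1^{\mathsf T}$. So with high probability
$$\|R\|=O(\varepsilon),\qquad\max_{v,j}|(R\mathbf 1_{P_j})_v|=o(1),\qquad\max_v|B_{vv}|=O\big(\tfrac1{\lambda n}\big)=O(\varepsilon^2). \tag{14}$$
Fix a sequence of graphs satisfying (14).

Let $X$ be the $n\times k$ indicator matrix of the labelling, and let $H=\theta BX$. For $z\in\mathbb R^k$ write $\pi(z)_i=e^{z_i}/\sum_he^{z_h}$. By (14), the update law at $v$ is $\nu_v=\pi(H_v)+O(\varepsilon^2)$. Define
$$u_{ij}=\frac1N\sum_{v\in P_j}H_{vi}.$$
The matrix $u$ lies in the space $\mathcal H$ of $k\times k$ matrices with zero row and column sums.

Let $x_{ij}$ be the fraction of $P_j$ with label $i$. A bar denotes an average over $j$. By (14),
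$$u_{ij}=\frac\theta N\sum_vX_{vi}\Big(\mathbf 1_{P_j}(v)-\frac1k+o(1)\Big)=\theta(x_{ij}-\bar x_i)+o(1). \tag{15}$$
The coefficients in the sum do not depend on the labelling, so $u$ has jumps of size $O(1/n)$.

Write $\pi_{ij}=\pi(u_{\cdot j})_i$, and let $\mathcal L$ be the generator of the chain.

**Lemma 6.** Uniformly over all labellings,
$$\mathcal Lu_{ij}=\theta(\pi_{ij}-\bar\pi_i)-u_{ij}+O(\varepsilon|u|+\varepsilon^2).$$

*Proof.* The matrix $\Pi X$ is constant on blocks, and $\|RX\|_F^2=O(\varepsilon^2n)$. Hence
$$\sum_j\sum_{v\in P_j}|H_v-u_{\cdot j}|^2=O(\varepsilon^2n).$$
Expand $\pi(H_v)$ about $u_{\cdot j}$. The linear term averages to zero over $P_j$, so the average of $\nu_{vi}$ over $P_j$ is $\pi_{ij}+O(\varepsilon^2)$. The same display gives $\|\nu-1/k\|_F=O(\sqrt n(|u|+\varepsilon))$, where $1/k$ is subtracted entrywise.

Now $\mathcal LX=\nu-X$, so
$$\mathcal LH=\theta\Pi\nu+\theta R(\nu-1/k)-H.$$
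Average over $P_j$ and use $\|R\|=O(\varepsilon)$. ∎

The additive error $\varepsilon^2$ is smaller than the initial fluctuation $n^{-1/2}$. This is where the signal condition is used.

### 5.2 The limiting ODE

For $u\in\mathcal H$ let $F(u)_{ij}=k(\pi_{ij}-\bar\pi_i)-u_{ij}$. The map $F:\mathcal H\to\mathcal H$ is smooth and globally Lipschitz, with $F(0)=0$ and $DF(0)=0$. So $\tau^{-2}F(\tau Y)$ extends smoothly to $\tau=0$, and
$$\frac{dY}{d\tau}=\gamma\,\tau^{-2}F(\tau Y),\qquad Y(0)=Z\in\mathcal H, \tag{16}$$
has a unique solution on $[0,\infty)$, depending continuously on $(Z,\gamma)$.

Put $U^\gamma(\tau;Z)=\tau Y(\tau)$. By uniqueness, $U^\gamma(\tau;aZ)=U^\gamma(a\tau;Z)$ for $a>0$. Set
$$\kappa=\theta/k-1,\qquad\gamma=\theta/(\theta-k),\qquad\tau(t)=e^{\kappa t}/\sqrt n.$$
Let $g$ be a standard Gaussian vector in $\mathcal H$.

**Lemma 7.** There are random $Z_n$, converging in law to a positive multiple of $g$, such that for every fixed $\tau_1$,
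$$\sup_{t\ge0:\ \tau(t)\le\tau_1}\big|u(t)-U^\gamma(\tau(t);Z_n)\big|\to0\quad\text{in probability.}$$

*Proof.* We follow the usual method for escape from an unstable equilibrium (compare [11]). Let $Y_n(t)=u(t)/\tau(t)$. Lemma 6 says that $\mathcal Lu=\kappa u+\frac\theta kF(u)+O(\varepsilon|u|+\varepsilon^2)$. So for $\tau(t)\le\tau_1$,
$$Y_n(t)=Y_n(0)+\int_{\tau(0)}^{\tau(t)}\gamma\tau^{-2}F(\tau Y_n)\,d\tau+\mathcal M(t)+O\Big(\varepsilon\log n\,\sup_{r\le t}|Y_n(r)|+\varepsilon^2\sqrt n\Big). \tag{17}$$
Here $\mathcal M$ is a martingale with jumps $O(n^{-1/2})$, whose predictable quadratic variation grows at rate $O(e^{-2\kappa t})$.

Let $\mathsf P$ be the orthogonal projection onto $\mathcal H$. By (15) and the central limit theorem, the centred variable $Y_n(0)$ converges to a Gaussian with covariance $\theta^2\mathsf P$.

Define $t_0$ by $\tau(t_0)=n^{-1/4}$, and put $Z_n=Y_n(0)+\mathcal M(t_0)$. By Doob's inequality, $\sup_t|\mathcal M(t)|$ is tight and $\sup_{t\ge t_0}|\mathcal M(t)-\mathcal M(t_0)|\to0$ in probability.

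Stop (17) when $|Y_n|$ reaches a large constant. The error term is then $o(1)$, and so is the integral up to $t_0$. Hence $\sup_{t\le t_0}|Y_n|$ is tight and $Y_n(t_0)=Z_n+o_{\mathbb P}(1)$. After $t_0$, Gronwall's inequality compares (17) with (16) and gives the stated approximation. Before $t_0$, both $u$ and $U^\gamma$ are $o_{\mathbb P}(1)$.

It remains to identify the law of $Z_n$. On $[0,t_0]$ we have $\|\nu-1/k\|_F=o_{\mathbb P}(\sqrt n)$ uniformly. So $x_{ij}$ has drift $1/k-x_{ij}+o_{\mathbb P}(1)$, and its martingale part has quadratic variation $O(\log n/n)$. Thus $x_{ij}=1/k+o_{\mathbb P}(1)$ throughout $[0,t_0]$.

By (15), the predictable covariance of $\mathcal M$ then grows at rate $e^{-2\kappa t}(2\theta^2\mathsf P+o_{\mathbb P}(1))$. The martingale central limit theorem, applied conditionally on $\sigma_0$, shows that $Z_n$ converges to a centred Gaussian with covariance $\theta^2(1+1/\kappa)\mathsf P$. ∎

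### 5.3 Collisions persist

Say that $u$ has an *$L$-collision* if there are a row $i$ and two distinct columns $j$ such that $u_{ij}-u_{i'j}>L$ for both columns and all $i'\ne i$. Call these $2(k-1)$ differences the *margins*. Put $K=\log(4k^2)$.

**Lemma 8.** Let $\theta\ge2k(K+3)$ and let $n$ be large. There is $c>0$ such that, from any state with a $(K+1)$-collision, the chain keeps a $K$-collision for time $e^{cn}$ with probability $1-o(1)$. Every state with a $K$-collision has distance greater than $\frac1{2(k-1)}$ from $\mathcal P$.

*Proof.* Suppose all margins exceed $K$, and consider one of them, $h=u_{ij}-u_{i'j}$. Then $\pi_{ij}\ge1-\frac1{4k}$, so $\pi_{ij}-\pi_{i'j}\ge1-\frac1{2k}$.

The rows of $u$ sum to zero, so some column $l$ has $u_{il}\le u_{i'l}$. Hence $\bar\pi_i-\bar\pi_{i'}\le1-\frac1k$. If $h\le K+1$, Lemma 6 gives
$$\mathcal Lh\ge\frac\theta{2k}-h-o(1)\ge1.$$

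Jumps have size $O(1/n)$ and total rate at most $n$. So for a small constant $a>0$, we have $\mathcal Le^{-an(h-K)}\le0$ when $h\le K+1$. When $h>K+1$, we have $\mathcal Le^{-an(h-K)}=O(ne^{-an})$.

Sum over the margins and apply optional stopping. The probability that some margin falls to $K$ or below by time $e^{an/2}$ is $O(ne^{-an/2})$.

For the distance claim, give the blocks of $\mathcal P$ distinct labels in any way. One of the two colliding blocks, say $P_j$, receives a label $i'\ne i$. Consider
$$(x_{i'j}-\bar x_{i'})-(x_{ij}-\bar x_i).$$
This equals $1$ at the planted labelling, and is negative at the current one by (15). Relabelling one vertex changes it by at most $2(1-1/k)/N$. So more than $n/(2(k-1))$ labels differ. ∎

### 5.4 Conclusion

Let $\mathcal Z$ be the set of $Z\in\mathcal H$ such that $U^1(\tau;Z)$ has a $(K+1)$-collision for some $\tau$. It is open and invariant under positive scaling. The next lemma is proved in Section 6.

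**Lemma 9.** We have $\mathbb P(g\in\mathcal Z)>0$ for every $k\ge3$, and $\mathbb P(g\in\mathcal Z)\to1$ as $k\to\infty$.

Put $\alpha_k=(1-1/k)\,\mathbb P(g\in\mathcal Z)$. Choose a compact subset of $\mathcal Z$ with Gaussian measure at least $\alpha_k$. By continuity and compactness, there are an open neighbourhood $\mathcal O$ of this set and constants $\tau_1,L,h>0$, depending only on $k$, with the following property. For all $Z\in\mathcal O$ and $\gamma\in[1,1+h]$, the path $U^\gamma(\cdot;Z)$ on $[0,\tau_1]$ has entries bounded by $L$ and reaches a $(K+1+h)$-collision.

Choose $\theta_k\ge\max\{2k(K+3),\,k(L+2)\}$ so large that $\gamma\le1+h$ for all $\theta\ge\theta_k$. By Lemma 7 and scaling, with probability at least $\alpha_k-o(1)$ the chain reaches a $(K+1)$-collision while $\|u\|_\infty\le L+1$.

Until that time, (15) gives $x_{ij}\le\bar x_i+1/k$. Any matching of labels to blocks therefore has total $x$-weight at most $2$, and
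$$\operatorname{dist}(\sigma_t,\mathcal P)\ge1-\frac2k>\frac1{2(k-1)}.$$
From that time on, apply Lemma 8 and the strong Markov property. This proves Theorem 4. ∎

## 6. Proof of Lemma 9

Write $u=U^1(\tau;Z)$, and let a prime denote $d/d(\log\tau)$. Then
$$u_{ij}'=w_{ij}-\bar w_i,\qquad w_{ij}=k\pi_{ij}=\zeta_je^{u_{ij}},\qquad\zeta_j^{-1}=\frac1k\sum_ie^{u_{ij}}\ge1.$$
The last inequality is Jensen's, since the columns sum to zero.

### Positive probability

The matrices in $\mathcal H$ whose first $k-1$ columns are equal form an invariant subspace. Write these columns as $y/k$, so that the last column is $-(k-1)y/k$.

Choose $Z$ in this subspace so that $D_i=y_1-y_i>0$ for all $i>1$ and small $\tau>0$. While these inequalities hold,
$$D_i'=k(\pi_{11}-\pi_{i1})+k(\pi_{ik}-\pi_{1k})\ge1-e^{-D_i/k}.$$
So every $D_i$ increases to infinity. Since $k-1\ge2$, a collision occurs. Thus $\mathcal Z$ is nonempty and open, and it has positive Gaussian measure.

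### Large $k$

From now on constants are absolute and $o(1)$ refers to $k\to\infty$. The idea is that two unusually large entries in one row blow up together while most of the matrix is still small.

By scale invariance, take $Z=g/\sqrt{2\log k}$. Call a position $(i,j)$ *ordinary* if $Z_{ij}\le1.05$. Let $a(Z)$ be the largest average of $|Z_{ij}|$ over a row or a column. With probability $1-o(1)$:

1. $\|Z\|_\infty\le2$ and $a(Z)=o(1)$.
2. The set $J$ of columns containing only ordinary positions has size $(1-o(1))k$.
3. Some row has two *special* entries in $[1.15,1.16]$, and all other positions in that row and in their two columns are ordinary.

To check this, obtain $g$ by centring the rows and columns of a matrix of independent standard Gaussians. With high probability centring changes every entry by $o(1)$, so we may work with independent entries and a little slack.

Item 1 follows from Gaussian tail bounds. A normalised entry exceeds $1.04$ with probability at most $k^{-1.08}$, which gives item 2 by Markov's inequality.

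The number of rows with exactly two entries in $[1.151,1.159]$ is binomial, with mean $k^{3-2(1.151)^2+o(1)}\to\infty$. Given that a specified row has this property, the probability that another entry in that row or in the two columns exceeds $1.04$ is $O(k^{-0.08})$. Markov's inequality now gives item 3.

We show that items 1–3 imply $Z\in\mathcal Z$ for large $k$.

**Step 1: the linear stage.** For $u\in\mathcal H$ with $\|u\|_\infty\le1$, Taylor expansion and the zero row and column sums give
$$|F(u)_{ij}|\le C\|u\|_\infty\big(|u_{ij}|+a(u)\big).$$
So in (16), $|dY_{ij}/d\tau|\le C\|Y\|_\infty(|Y_{ij}|+a(Y))$ while $\tau\|Y\|_\infty\le1$. By Gronwall's inequality, there is an absolute $\delta\in(0,10^{-3}]$ such that at $\tau=\delta$,
$$|u_{ij}-\delta Z_{ij}|\le10^{-3}\delta\ \text{ for all }i,j,\qquad a(u)=o(1). \tag{18}$$

**Step 2: upper bounds for $\delta\le\tau\le0.94$.** This interval has bounded length in $\log\tau$. Let $m_i$ and $\tilde w_i$ be the averages of $u_{ij}$ and $w_{ij}$ over $j\in J$. Put
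$$y_{ij}=u_{ij}-m_i,\qquad\chi=\max_{j\in J}(1-\zeta_j).$$
Work up to the first time that $\max\{u_{ij},y_{ij}\}=5$ at an ordinary position.

Until then $\tilde w_i\le e^5$, so
$$m_i'=\tilde w_i-\bar w_i\le(1-|J|/k)\,\tilde w_i=o(1).$$
With (18), this gives $m_i\le o(1)$ uniformly in $i$. By Jensen's inequality, $\tilde w_i\ge(1-\chi)e^{m_i}$. So at every position, ordinary or not,
$$y_{ij}'=w_{ij}-\tilde w_i\le e^{m_i}(e^{y_{ij}}-1+\chi).$$
For the positive parts, almost everywhere,
$$(y_{ij}^+)'\le(1+o(1))\big(e^{y_{ij}^+}-1+\chi\big). \tag{19}$$

Let $b$ be the maximum, over rows and columns, of $k^{-1}$ times the sum of $y_{ij}^+$ over the ordinary positions in that row or column. Then
$$\chi\le\max_{j\in J}(\zeta_j^{-1}-1)\le Cb+o(1).$$
So (19) gives $b'\le Cb+o(1)$. By (18), $b=o(1)$ initially. Gronwall's inequality yields $b=o(1)$ and $\chi=o(1)$ throughout.

Now $V=1-e^{-y_{ij}^+}$ satisfies $V'\le(1+o(1))V+o(1)$. By (18), for large $k$ and every position,
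$$1-e^{-y_{ij}^+}\le\tau\,(Z_{ij}^++0.002). \tag{20}$$
At ordinary positions the right side is at most $0.94\cdot1.052<0.99$, so $y_{ij}<4.7$ and $u_{ij}<4.7+o(1)$. The stopping time therefore does not occur, and all these bounds hold up to $\tau=0.94$.

**Step 3: the special entries blow up.** Let $v_1,v_2$ be the entries of $u$ at the special positions, and let $i$ be their row. Since $b=o(1)$, the corresponding entries $w_1,w_2$ of $w$ satisfy
$$w_r\ge\frac{e^{v_r}}{1+o(1)+e^{v_r}/k},\qquad\bar w_i\le1+o(1)+\frac{w_1+w_2}k. \tag{21}$$

For $\tau\le0.86$, (20) bounds $v_1$ and $v_2$ above by an absolute constant, because $0.86\cdot1.162<1$. In this range (21) gives $v_r'\ge e^{v_r}-1-o(1)$.

By (18), $1-e^{-v_r}\ge1.148\,\delta$ at $\tau=\delta$. Integrating as in Step 2, we get $1-e^{-v_r}\ge0.86\cdot1.147$ at $\tau=0.86$. So $e^{v_r}\ge70$ there.

Since $w_r\le k$, (21) shows that from then on
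$$v_r'\ge\frac{\min\{e^{v_r},k\}}{2+o(1)}-3-o(1)\ge\frac13\min\{e^{v_r},k\}.$$
Both entries therefore exceed $3\log k$ once $\log\tau$ has increased by a further $3/70+6(\log k)/k$. For large $k$ this is less than $\log(0.94/0.86)$.

At $\tau=0.94$, all other entries of the two columns are below $5$. So every margin exceeds $3\log k-5>K+1$, and $Z\in\mathcal Z$. ∎

## References

1. S. Bhamidi, D. Gamarnik, R. van der Hofstad, N. Litvak, P. Prałat, F. Skerman, Y. Tousinejad. The stochastic block model has the overlap graph property for modularity. ICALP 2026; arXiv:2605.10911.
2. P. Bickel, A. Chen. A nonparametric view of network models and Newman–Girvan and other modularities. *PNAS* 106 (2009).
3. V. Cohen-Addad, A. Kosowski, F. Mallmann-Trenn, D. Saulpic. On the power of Louvain in the stochastic block model. NeurIPS 2020.
4. T. Dinh, M. Thai. Finding community structure with performance guarantees in scale-free networks. IEEE SocialCom 2011.
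5. S. Fortunato, M. Barthélemy. Resolution limit in community detection. *PNAS* 104 (2007).
6. S. Ethier, T. Kurtz. *Markov Processes: Characterization and Convergence*. Wiley, 1986. (Chapter 7 contains the martingale central limit theorem used in Lemma 7.)
7. M. Koshelev. Modularity in planted partition model. 2023; arXiv:2609.07896.
8. J. Lei, A. Rinaldo. Consistency of spectral clustering in stochastic block models. *Ann. Statist.* 43 (2015), 215–237.
9. C. McDiarmid, F. Skerman. Modularity and partially observed graphs. arXiv:2112.13190.
10. C. McDiarmid, F. Skerman. Modularity of Erdős–Rényi random graphs. *Random Structures & Algorithms* 57 (2020).
11. A. Turner. Convergence of Markov processes near saddle fixed points. *Ann. Probab.* 35 (2007); arXiv:math/0412051.
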